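# Speculative bubbles without a threshold: onset times and fat tails in a heterogeneous agent model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the long-run behavior of Kaizoji's stock market with fundamentalists, chartists and noise traders. Simulations had suggested that a bubble requires strongly non-linear demand. We prove that a bubble occurs with probability one for all parameter values, and that the fundamentalists always die out. Non-linearity governs the waiting time instead. For a small intensity of choice $\psi$, this time is of order $\psi^{-1/2}$ in one regime and $\exp((c+o(1))\log^2\psi)$ in another. Price changes have a lognormal-type tail, while the observed log-returns follow a power law with index exactly one.

**Key words: heterogeneous agents, speculative bubbles, strategy switching, metastability, fat tails**

## 1 Introduction

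Markets with fundamentalists and chartists have been studied by Day and Huang (1990), Chiarella (1992), Brock and Hommes (1998), Lux (1998) and many others. Kaizoji (2003a) gave these traders an excess demand that is bounded below but not above. His simulations indicated that strong non-linearity produces a bubble, that the bubble removes the fundamentalists, and that returns have fat tails. Kaizoji (2003b) simulated a noiseless version with fixed fractions of traders.

Later analytical work on noisy markets has mostly concerned recurrent behavior. Föllmer, Horst and Kirman (2005) proved ergodicity of the price when the influence of chartists is limited. Kaizoji, Leiss, Saichev and Sornette (2015) analyzed temporary bubbles driven by imitation. Kurth and Bouchaud (2025) derived stationary distributions of the Chiarella model in limiting regimes. To our knowledge, none of the three findings of Kaizoji (2003a) has been proved for his stochastic model.

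Our purpose is to analyze that model with its switching rule and its noise left intact. We obtain the following results.

1. A bubble needs no threshold. For all parameters and initial conditions, the price almost surely grows linearly, and the fraction of fundamentalists decays like $e^{-ct^2}$ (Theorem 1).
2. There is a transition in the *onset time* of the bubble, governed by the sign of an averaged drift (Theorem 2). For Kaizoji's market parameters the onset is slow when the non-linearity $\alpha$ is at most $4$, and fast when $\alpha\ge5.4$ (Proposition 1). He saw no bubble at $\alpha=4$ and saw bubbles at $\alpha=5$ and $5.5$.
3. Price changes have no power tail, and we find their exact tail. Log-returns along a path obey Zipf's law, and the Hill estimate of their index converges to $1$ (Theorem 3).

Several tools come from earlier work. The change of measure in Theorem 1 follows Kabanov, Liptser and Shiryaev (1977). Averaging with a corrector is standard in stochastic approximation (Benveniste, Métivier and Priouret 1990). Escape by large jumps is known for systems with heavy-tailed inputs (Imkeller, Pavlyukevich and Wetzel 2009; Wang and Rhee 2023). Here the input is Gaussian and the market creates the jump. The counting step in Theorem 3 is a case of a theorem of Assani (1997). That non-stationarity can produce apparent fat tails was stressed by Bassler, McCauley and Gunaratne (2007).

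Section 2 sets out the model. Section 3 holds the fraction of chartists fixed. Section 4 treats the full stochastic dynamics, and Section 5 concludes.

## 2 The Model

### 2.1 Traders, price adjustment and switching

Among $n$ traders, a fraction $\xi$ are noise traders, a fraction $\kappa_t$ are chartists, and the rest are fundamentalists. With fundamental price $p^*$, the two forecasts are

$$p^f_{t+1}=p_t+\nu(p^*-p_t),\qquad p^c_{t+1}=p^c_t+\mu(p_t-p^c_t).\tag{1}$$

The price and the fraction of chartists evolve by

$$p_{t+1}=p_t+\theta n\Big[(1-\xi-\kappa_t)\big(e^{\alpha(p^f_{t+1}-p_t)}-1\big)+\kappa_t\big(e^{\alpha(p^c_{t+1}-p_t)}-1\big)+\xi\gamma\epsilon_{t+1}\Big],\tag{2}$$

$$\kappa_t=\frac{1-\xi}{1+\exp\big(\psi[(p_t-p_t^c)^2-(p_t-p_t^f)^2]\big)}.\tag{3}$$

The shocks $\epsilon_t$ are independent $N(0,1)$ variables and generate the filtration $\mathcal F_t$. This is the stochastic model of Kaizoji (2003a), with the noise index shifted by one. We assume throughout that

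$$\alpha,\ \theta n,\ \gamma,\ \psi>0,\qquad 0<\mu<1,\qquad 0<\xi<1,\qquad 0<\nu\le1 .$$

The initial values $p_0,p_0^c,p_0^f$ are arbitrary. The letters $C$ and $c$ denote positive constants that may change from line to line.

### 2.2 Rescaled variables

Put

$$a=\alpha\theta n(1-\xi),\quad b=1-\mu,\quad \sigma=\alpha\theta n\xi\gamma,\quad s=b\sigma,\quad \eta=\sqrt\psi/\alpha,$$

$$x_t=\alpha(p_t-p^*),\quad u_t=\alpha(p^c_{t+1}-p_t),\quad m_t=\frac{\kappa_t}{1-\xi},\quad D_t=x_t-x_{t-1}.$$

Then $(x_t,u_t,m_t)$ is a Markov chain satisfying

$$D_{t+1}=a(m_te^{u_t}-1)+R_t+\sigma\epsilon_{t+1},\qquad R_t=a(1-m_t)e^{-\nu x_t},\tag{4}$$

$$u_{t+1}=b(u_t-D_{t+1})=g_{m_t}(u_t)-bR_t-s\epsilon_{t+1},\qquad g_m(u)=b(u+a-ame^u),\tag{5}$$

$$\log\frac{m_t}{1-m_t}=\eta^2\big[(\nu x_t+(1-\nu)D_t)^2-u_t^2/b^2\big]\qquad(t\ge1).\tag{6}$$

## 3 Dynamics with a Fixed Fraction of Chartists

### 3.1 The average drift

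Far above the fundamental price, $R_t$ is negligible. We therefore begin with the chain

$$u'=g_m(u)-s\epsilon$$

for fixed $m$, and denote its transition kernel by $K_m$. In the variable $e^u$ this is a noisy gamma-Ricker map (see Liz 2018 for the deterministic map). Write

$$U(u)=1+|u|+ae^u,\qquad J(Y)=\log Ee^Y-EY .$$

Jensen's inequality gives $J(Y)\ge0$.

**Lemma 1.** *Fix $m_*>0$. For $m\in[m_*,1]$, the kernel $K_m$ has a unique invariant law $\pi_m$. It has a bounded, positive, continuous density, and $U$ has all moments under it. There are $C$ and $\vartheta<1$, independent of $m$, such that*

$$|K_m^lf(u)-\pi_m(f)|\le C\vartheta^lU(u)\qquad\text{whenever }|f|\le U.\tag{7}$$

*The drift $V(m)=a(m\pi_m(e^u)-1)$ is continuous in $m$, and $\pi_m(u)=-bV(m)/(1-b)$. For $u\sim\pi_m$,*

$$\log\Big(1+\frac{V(m)}a\Big)+\frac{b}{1-b}V(m)=\log m+\frac{s^2}2+J(g_m(u)).\tag{8}$$

*In particular,*

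$$V(1)\ge\frac{a(1-b)s^2}{2(1-b+ab)}>0.\tag{9}$$

*Proof.* Since $g_m\le C$ and $|g_m|\le bU+C$, we have

$$U(u')\le bU(u)+Ce^{s|\epsilon|}.$$

Thus $K_mU\le bU+C$. On every sublevel set of $U$, the Gaussian laws $K_m(u,\cdot)$ have a common non-zero minorant. Harris' theorem (Hairer and Mattingly 2011) states that these two conditions imply a unique invariant law and (7), with constants depending only on those in the conditions.

Iterating the displayed bound gives the moments. The density is a mixture of normal densities of variance $s^2$, which gives its stated properties. The mean of $e^{u_l}$ for the chain started at $0$ is continuous in $m$ and converges uniformly by (7). Hence $V$ is continuous.

Stationarity gives $\pi_m(u)=b(\pi_m(u)-V(m))$. Therefore $J(u)+\log m$ equals the left side of (8). Independence of the shock gives $J(u)=J(g_m(u))+s^2/2$, which proves (8). Finally, (9) follows from $J\ge0$ and $\log(1+z)\le z$. ∎

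Inequality (9) is the source of the bubble. Noise makes the expected price change fluctuate, and convex demand turns these fluctuations into net buying. The term $\log m$ in (8) is the opposing pressure of the fundamentalists.

### 3.2 The sign of the drift

Which of the two forces is stronger in Kaizoji's simulations?

**Proposition 1.** *Let $\theta n=\gamma=1$, $\mu=\nu=1/2$ and $\xi=0.3$. If $0<\alpha\le4$, then $V(1/2)<0$. If $\alpha\ge5.4$, then $V>0$ on $[1/2,1]$.*

*Proof.* Here $a=0.7\alpha$, $b=1/2$ and $s=0.15\alpha$. In the stationary chain let $W=me^u$ and $\bar W=EW$, so that $V(m)=a(\bar W-1)$. One step reads

$$W'=G(W)\,e^{-s\epsilon-s^2/2},\qquad G=\sqrt m\,e^{s^2/2}f_a,\qquad f_a(W)=\sqrt W\,e^{a(1-W)/2}.$$

*The case $\alpha\le4$, $m=1/2$.* Suppose that $\bar W\ge1$. Since $\sqrt m\,e^{s^2/2}<0.847$, stationarity gives

$$\bar W\le0.847\,Ef_a(W).\tag{10}$$

If $a\le1$, then $f_a(W)\le W^{(1-a)/2}$. Hence $Ef_a(W)\le\bar W$, contradicting (10).

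If $1<a\le2.8$, then $\max f_a=e^{(a-1)/2}/\sqrt a<1.47$. Thus

$$EW^2=e^{s^2}EG(W)^2\le e^{0.36}(0.847)(1.47)\bar W\le1.79\,\bar W .$$

We check below that

$$k(W):=1.92-W+0.14W^2-f_{2.8}(W)\ge0\qquad(W\ge0).\tag{11}$$

It follows that $Ef_{2.8}(W)\le1.171$. Since $f_a$ is convex in $a$,

$$Ef_a(W)\le\max\big(E\sqrt W,\,1.171\big)\le1.171\,\bar W .$$

This contradicts (10), because $0.847\times1.171<1$.

To check (11), note that $f_{2.8}$ is concave up to $W_0=(1+\sqrt2)/2.8>0.86$ and convex afterwards.

- On $[0,W_0]$ the function $k$ is convex, with $k(0.65)>0.013$ and $0<k'(0.65)<0.0122$. So $k>0.005$ there.
- On $[W_0,3]$ we have $k''\le0.28$. On a subinterval of length $l$, $k$ therefore lies at most $0.035\,l^2$ below its smaller endpoint value. The values $k(W_0)>0.005$, $k(1)=0.06$, $k(2)>0.13$ and $k(3)>0.07$ give $k>0$.
- For $W\ge3$, the quadratic exceeds $0.13$ and $f_{2.8}<0.11$.

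*The case $\alpha\ge5.4$, $m\ge1/2$.* Up to a constant, $g_m(u')=\frac12\log W'-\frac a2W'$. We use the inequality $\log Ee^Y\ge\tilde EY-\mathrm{KL}$, where $\mathrm{KL}$ is the relative entropy of the law defining $\tilde E$ with respect to the original law.

Let $\tilde E$ keep the law of $W$ and change that of $-s\epsilon$ to $N(-0.4,\,0.6s^2)$. Then $\mathrm{KL}<0.08/s^2+0.056$, and

$$J(g_m(u'))\ge\frac a2\bar W\big(1-e^{-0.4-0.2s^2}\big)-0.256-\frac{0.08}{s^2}.$$

If $\bar W\le1$, the left side of (8) is at most $a(\bar W-1)\le0$. Then (8) implies

$$0\ge-\log2+\frac{s^2}2+\frac a2\big(1-e^{-0.4-0.2s^2}\big)-0.256-\frac{0.08}{s^2}.$$

The right side increases with $\alpha$ and exceeds $0.03$ at $\alpha=5.4$. Hence $\bar W>1$. ∎

## 4 Stochastic Dynamics

### 4.1 Speculative bubbles and evolutionary competition

We now restore switching. Put $v=V(1)/\alpha>0$ and

$$\Delta=\big(a(e^u-1)+\sigma\epsilon\big)/\alpha,$$

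where $u\sim\pi_1$ is independent of $\epsilon\sim N(0,1)$.

**Theorem 1.** *For all parameters and initial values, the following hold.*

*(i) Almost surely, $p_t/t\to v$.*

*(ii) Almost surely, $t^{-2}\log(1-\xi-\kappa_t)\to-\psi\nu^2v^2$.*

*(iii) The law of the infinite price path has the same null sets as in the market without fundamentalists ($\kappa_t\equiv1-\xi$) started from the same values.*

*(iv) $(p_t-vt)/\sqrt t$ converges in law to a non-degenerate centered normal variable, and the law of $p_{t+1}-p_t$ converges in total variation to that of $\Delta$.*

*Proof. Step 1: two laws on one path space.* Fix an initial state $\omega=(x_0,u_0,m_0)$. A sequence $(u_t)_{t\ge1}$ determines $D_t=u_{t-1}-u_t/b$, hence

$$x_t=x_0+u_0-u_t-\frac{1-b}b\sum_{j=1}^tu_j,\tag{12}$$

and hence $m_t$ through (6).

Let $P_\omega$ be the true law of the sequence, and $Q_\omega$ its law under $K_1$. Under both laws, $u_{t+1}$ is conditionally normal with variance $s^2$. The conditional means differ by $sh_t$, where

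$$h_t=\frac a\sigma(1-m_t)\big(e^{u_t}-e^{-\nu x_t}\big).$$

Put $I_\omega=\sum_{t\ge0}h_t^2$.

Let $\Omega_0$ be the set of sequences whose averages converge to $\pi_1(u)$. Under $Q_\omega$ the law of $u_1$ is equivalent to $\pi_1$, so the ergodic theorem gives $Q_\omega(\Omega_0)=1$. On $\Omega_0$ we have $u_t=o(t)$, and (12) and (6) give

$$x_t/t\to V(1),\qquad t^{-2}\log(1-m_t)\to-\eta^2\nu^2V(1)^2.\tag{13}$$

Consequently $I_\omega<\infty$ on $\Omega_0$.

For $L\ge2$, define the set of states

$$B=\{|u|\le L,\ x\ge-L/\nu\}.$$

For a fixed sequence in $\Omega_0$, the bound $x_t\ge V(1)t-o(t)$ is uniform over $\omega\in B$. Hence $\sup_{\omega\in B}I_\omega<\infty$ on $\Omega_0$.

*Step 2: a uniform chance of escape.* For every event $A\subset\{I_\omega\le z\}$,

$$P_\omega(A)^2\le e^zQ_\omega(A),\qquad Q_\omega(A)^2\le e^zP_\omega(A).\tag{14}$$

To see this, replace $h_t$ by $h_t1\{\sum_{j\le t}h_j^2\le z\}$. The resulting law agrees with $P_\omega$ on $\{I_\omega\le z\}$. Its likelihood ratios with $Q_\omega$, in both directions, are Gaussian exponential martingales with second moments at most $e^z$. The Cauchy–Schwarz inequality gives (14).

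Let $Q^*$ be the law of the $K_1$-chain with $u_1$ uniform on $[0,1]$. Then $Q_\omega\ge cQ^*$ for all $\omega\in B$. Choose $z$ so that $\Omega_0\cap\{\sup_BI_\omega\le z\}$ has $Q^*$-probability at least $1/2$. By (14),

$$\inf_{\omega\in B}P_\omega(\Omega_0)>0.\tag{15}$$

*Step 3: for large $L$, the true market visits $B$ infinitely often.* By (5), $u_t\le\bar u_t$, where

$$\bar u_0=u_0,\qquad \bar u_{t+1}=b(\bar u_t+a)-s\epsilon_{t+1}$$

is a stable Gaussian autoregression. Put $Y_t=(1-b+ab)x_t+au_t$. Equations (4) and (5) give

$$Y_{t+1}-Y_t=(1-b)(ad_t+\sigma\epsilon_{t+1}),\qquad d_t=m_te^{u_t}+(1-m_t)e^{-\nu x_t}-1-u_t .$$

Let $\phi(u)=\min(1,\,e^u-1-u)$. Outside $B$,

$$d_t\ge\phi(u_t)-(\bar u_t+2)1\{\bar u_t>L\}.\tag{16}$$

For $|u_t|>L$ this follows from $d_t\ge-1-u_t$. In the remaining case $-\nu x_t>L\ge u_t$, so that $d_t\ge e^{u_t}-1-u_t$.

The number $c_0=\inf_zE\phi(z+s\epsilon)$ is positive. Since $u_t$ is conditionally normal, the strong law for bounded martingale differences gives

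$$\liminf_{t\to\infty} \frac1t\sum_{j\le t}\phi(u_j)\ge c_0 .$$

Take $L$ so large that the stationary mean of $(\bar u+2)1\{\bar u>L\}$ is below $c_0/2$.

On the event that $B$ is visited finitely often, (16) gives $\liminf Y_t/t>0$. Since $u_t\le\bar u_t=o(t)$, it follows that $x_t\to\infty$. Then, eventually,

$$|u_{t+1}|\le b|u_t|+b\big(ae^{\bar u_t}+2a+\sigma|\epsilon_{t+1}|\big).$$

So the upper limit of the averages of $|u_t|$ is at most a constant $L_0$ that does not depend on $L$. If $L>L_0$, the state returns to $B$ infinitely often. The event therefore has probability zero.

*Step 4: conclusion.* The set $\Omega_0$ is invariant under shifts. By the Markov property and Lévy's zero–one law,

$$P_{(x_t,u_t,m_t)}(\Omega_0)\to1_{\Omega_0}\quad\text{almost surely}.$$

Step 3 and (15) force $P_\omega(\Omega_0)=1$. Now (13) gives (i) and (ii). Since $I_\omega<\infty$ almost surely under both laws, (14) gives (iii).

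For the $K_1$-chain with any initial law, (iv) follows from (7), (12) and the central limit theorem for geometrically ergodic chains (Meyn and Tweedie 1993, Chapter 17). The limiting variance of $t^{-1/2}\sum_{j\le t}u_j$ is

$$E_{\pi_1}\big[\hat f(u_1)-K_1\hat f(u_0)\big]^2,$$

where $\hat f-K_1\hat f=u-\pi_1(u)$ and $|\hat f|\le CU$. The transition density is positive, so this variance could vanish only for an almost everywhere constant $\hat f$. The equation for $\hat f$ excludes that.

Finally, replace $dP_\omega/dQ_\omega$ by its conditional expectation given $u_1,\dots,u_k$. The resulting laws converge to $P_\omega$ in total variation as $k\to\infty$, and each is a $K_1$-chain from time $k$ on. This transfers (iv) to $P_\omega$. ∎

*Remark.* The exponential form of demand is not essential. Replace $e^u-1$ by an increasing, strictly convex $C^1$ function $\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Assume that $\varphi$ is bounded below, and that it grows faster than linearly and at most exponentially. Then (7) holds for $m=1$ with $U=1+|u|+a|\varphi|$, and

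$$V(1)=a\pi_1(\varphi)>a\pi_1(u)=-\frac{ab}{1-b}V(1)$$

gives $V(1)>0$. The four steps apply with $\phi=\min(1,\varphi(u)-u)$, after adjusting the constants that come from the lower bound on demand.

### 4.2 The onset of a bubble

Theorem 1 applies at $\alpha=4$, where Kaizoji reported lasting coexistence and no bubble. That coexistence is therefore temporary. How long does it last?

Fix $y>0$, the initial values and all parameters except $\psi$. Define

$$\tau=\min\{t:|p_t-p^*|\ge y/\sqrt\psi\}=\min\{t:\eta|x_t|\ge y\},$$

$$M(z)=\frac1{1+e^{-\nu^2z^2}},\qquad w(z)=V(M(z)),\qquad\lambda=\max(b,\nu).$$

Thus $M(z)$ is the value of $m_t$ when the mispricing is $z/\sqrt\psi$ and recent price changes are comparatively small.

**Theorem 2.** *As $\psi\to0$, the following hold in probability.*

*(a) If $w>0$ on $[0,y]$, then*

$$\sqrt\psi\,\tau\to\alpha\int_0^y\frac{dz}{w(z)} .$$

*(b) If $w<0$ somewhere on $[0,y]$, then*

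$$\frac{1-o(1)}{8\lambda^2\sigma^2}\le\frac{\log\tau}{(\log\psi)^2}\le\frac{1+o(1)}{8b^2\sigma^2}.$$

*The ratio converges to $1/(8\lambda^2\sigma^2)$ if $\nu\le b$, and also if $w<0$ on all of $[0,y]$.*

*In both cases $p_\tau>p^*$ with probability tending to one.*

For the parameters of Proposition 1 and every $y$, we obtain

$$\log\tau\sim\frac{(\log\psi)^2}{0.18\,\alpha^2}\quad(0<\alpha\le4),\qquad\tau\sim\frac{\text{const}}{\sqrt\psi}\quad(\alpha\ge5.4).$$

The proof needs two lemmas. From now on $\eta$ is small, and constants do not depend on it. Set $\epsilon_0=0$ and

$$H(z)=e^{\lambda\sigma\max(-z,0)}+|z|,\qquad S_t=\sum_{j=0}^tb^{t-j}H(\epsilon_j).$$

Then $S_t\ge1$, and each moment of $S_t$ is bounded uniformly in $t$.

**Lemma 2.** *There is $m_*>0$ such that $m_*\le m_t\le1-m_*$ for $t<\tau$. For $1\le t\le\tau$,*

$$u_t\le C-s\epsilon_t,\qquad x_t\ge\sigma\epsilon_t-C,\qquad|D_t|+U(u_t)\le CS_t.\tag{17}$$

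*For $1\le t<\tau$, we also have $|m_t-M(\eta x_t)|\le C\eta S_t$.*

*Proof.* Both forecasts are convex combinations of $p^*$, initial values and past prices. Before $\tau$ their errors are thus at most $2y/\sqrt\psi$, and (3) gives $m_*$.

The first two bounds in (17) hold because $g_m\le C$ for $m\ge m_*$, and because $x+am_*e^{-\nu x}$ is bounded below. They give $e^{u_t}+e^{-\nu x_t}\le CH(\epsilon_t)$, and so

$$|D_t|\le C\big(H(\epsilon_{t-1})+H(\epsilon_t)\big).\tag{18}$$

Iterating $|u_t|\le b|u_{t-1}|+b|D_t|$ completes (17). The last claim follows from (6), since $\eta|x_t|$, $\eta|D_t|$ and $\eta|u_t|$ are at most $2y$ before $\tau$. ∎

**Lemma 3.** *Let $\delta>0$ and $0<\zeta<1$. There are constants $X$ and $C_\delta$, and a function $q$ with $0\le q\le CH$ and $Eq(\epsilon_1)\le\delta$, with the following property.*

*For small $\eta$ there is a martingale $N_t$, equal to $\sigma\sum_{j\le t}\epsilon_j$ plus a martingale with increments bounded by $C_\delta$, such that*

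$$-C_\delta-\delta\sum_{t=i}^{j-1}S_t\ \le\ x_j-x_i-\sum_{t=i}^{j-1}w(\eta x_t)-(N_j-N_i)\ \le\ C_\delta+\sum_{t=i}^{j-1}\big(\delta+q(\epsilon_t)\big)\tag{19}$$

*whenever $1\le i\le j\le\tau$, and $x_t\ge X$ and $S_t\le\eta^{-\zeta}$ for all $i\le t<j$.*

*Proof.* All estimates below are uniform in $m\in[m_*,1]$. For a large number $\Gamma$, put

$$F_m(u)=a\big(m\min(e^u,\Gamma)-1\big),\qquad q(z)=a\big(e^{C-sz}-\Gamma\big)^+ ,$$

where $C$ is an upper bound for $g_m$. For $1\le t<\tau$,

$$0\le D_{t+1}-F_{m_t}(u_t)-R_t-\sigma\epsilon_{t+1}\le q(\epsilon_t).\tag{20}$$

In the same way, $0\le V(m)-\pi_m(F_m)\le Eq(\epsilon_1)$. Fix $\Gamma$ so large that $Eq(\epsilon_1)\le\delta/4$ and $\inf_m\pi_m(F_m)>-a$.

For an integer $k$, define

$$A_m=\frac1k\sum_{l=0}^{k-1}K_m^lF_m,\qquad\chi_m=\sum_{l=0}^{k-1}\Big(1-\frac{l+1}k\Big)K_m^lF_m .$$

Then $F_m=A_m+\chi_m-K_m\chi_m$. We claim that

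$$-CU(u)/k\le A_m(u)-\pi_m(F_m)\le C/k.\tag{21}$$

The lower bound follows from (7). For the upper bound, note that $g_m(u)\to-\infty$ as $|u|\to\infty$, so $K_mF_m(u)\to-a$. Hence $K_mF_m-\pi_m(F_m)$ is negative outside a compact interval. Sum this function along the chain. The terms before the first entrance to the interval are negative. The remaining sum has expectation at most $C$, by the strong Markov property and (7). This proves (21).

The map $m\mapsto\chi_m$ is uniformly continuous in the supremum norm. Indeed, if $f$ is bounded and has a limit at $-\infty$, then so does $K_mf$, and $m\mapsto K_mf$ is norm continuous. For bounded $u$ this follows from continuity of Gaussian laws in total variation, and for large $|u|$ from the limit of $f$. Apply this repeatedly, starting from $F_m$. Write $\|\chi\|=\sup_m\|\chi_m\|_\infty$.

Define $N_0=0$ and

$$N_{t+1}-N_t=\sigma\epsilon_{t+1}+1\{t<\tau\}\big(\chi_{m_t}(u_{t+1})-E[\chi_{m_t}(u_{t+1})\mid\mathcal F_t]\big).$$

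By (5), the conditional law of $u_{t+1}$ is within $CR_t$ of $K_{m_t}(u_t,\cdot)$ in total variation. So for $t<\tau$,

$$F_{m_t}(u_t)+\sigma\epsilon_{t+1}=A_{m_t}(u_t)+\chi_{m_t}(u_t)-\chi_{m_t}(u_{t+1})+N_{t+1}-N_t+O(\|\chi\|R_t).$$

Sum this over $i\le t<j$. On this stretch $R_t\le ae^{-\nu X}$. By Lemma 2, $m_t-M(\eta x_t)$ and the differences of consecutive $m_t$ are $O(\eta^{1-\zeta})$ there. Thus $V(m_t)=w(\eta x_t)+o(1)$, and the sum of the $\chi$ terms has modulus at most $2\|\chi\|+o(1)(j-i)$.

Now use (20), (21) and $U(u_t)\le CS_t$. Choosing first $k$ large, then $X$ large, and then $\eta$ small gives (19). ∎

Azuma's inequality and the Gaussian tail bound give, for every finite stopping time $i$,

$$P(|N_{i+l}-N_i|\ge z)\le4e^{-cz^2/l},\tag{22}$$

with $c$ depending on $\delta$.

*Proof of Theorem 2(a).* Let $w_0=\min_{[0,y]}w$, $\zeta=1/2$ and $T=\lceil3y/(w_0\eta)\rceil$. The moment bounds show that, with probability tending to one, $S_t\le\eta^{-1/2}$ for all $t\le T$. We work on this event.

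Fix a large level $\ell$, and let $i$ be the first time with $\epsilon_i\ge\ell$. This time does not depend on $\eta$, so (17) gives $P(i<\tau)\to1$. On that event $x_i\ge\sigma\epsilon_i-C$. Moreover,

$$(1-b)\sum_{t=i}^{j-1}S_t\le1+\epsilon_i+S_{i-1}+\sum_{t=i+1}^{j-1}H(\epsilon_t).$$

The mean of $S_{i-1}$ is bounded uniformly in $\ell$. Indeed, given $i$, each earlier shock is conditioned on an event of probability at least $1/2$.

Take $\delta$ so small that $\delta\le(1-b)\sigma/2$ and $\delta EH(\epsilon_1)<(1-b)w_0/4$. For $i\le j\le\min(\tau,T)$, as long as $x_t\ge X$ on $[i,j)$, the lower bound in (19) gives

$$x_j\ge\sigma\ell/2+w_0(j-i)/2-\Xi,$$

where

$$\Xi=C_\delta+C(1+S_{i-1})+\sup_{j\ge i}\Big[\frac\delta{1-b}\sum_{t=i+1}^{j-1}H(\epsilon_t)+N_i-N_j-\frac{w_0}2(j-i)\Big].$$

By the strong law and (22), $\Xi$ is tight uniformly in $\ell$ and $\eta$. So the event $\Xi\le\sigma\ell/2-X$ has probability close to one when $\ell$ is large. On this event, induction gives $x_j\ge X+w_0(j-i)/2$ up to time $\min(\tau,T)$. Hence, with probability close to one, $\tau<T$, the exit is upward, and (19) holds for all $j\in[i,\tau]$.

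Put $z_j=\eta\sum_{t<j}w(\eta x_t)$. By (19), (22) and the law of large numbers,

$$\max_{j\le\tau}|\eta x_j-z_j|\le C\delta+o(1)$$

with probability close to one, where $C$ does not depend on $\delta$. Since $\delta$ can be taken arbitrarily small, this maximum tends to zero in probability. Also $\eta x_\tau\to y$, by (17). Therefore

$$\eta\tau=\sum_{t<\tau}\frac{z_{t+1}-z_t}{w(\eta x_t)}\to\int_0^y\frac{dz}{w(z)} .\qquad∎$$

*Proof of Theorem 2(b).* Write $\Lambda=\log(1/\eta)$, so that $\Lambda^2\sim(\log\psi)^2/4$.

*The lower bound.* Choose $0<y_1<y_2<y$ and $\delta>0$ with $w\le-4\delta$ on $[y_1,y_2]$. Fix $\zeta\in(0,1)$ and set

$$T=\exp\frac{\zeta^3\Lambda^2}{2\lambda^2\sigma^2},\qquad\ell=\frac{\zeta\Lambda-C}{\lambda\sigma}.$$

With probability at least $1-2Te^{-\ell^2/2}$, which tends to one, all shocks up to time $T$ satisfy $|\epsilon_t|\le\ell$. For a suitable $C$ this implies $S_t\le\eta^{-\zeta}$. By (17), the steps of $x_t$ are then $o(1/\eta)$, and a downward exit is impossible.

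On this event, $\tau\le T$ requires a crossing of $[y_1,y_2]$. That is, there are $1\le i<j\le\tau$ with $\eta x_t\in[y_1,y_2]$ on $[i,j)$ and $x_j-x_i\ge c/\eta$. By (19),

$$\sum_{t=i}^{j-1}\big(q(\epsilon_t)1\{|\epsilon_t|\le\ell\}-\delta\big)+N_j-N_i\ \ge\ \frac c\eta-C_\delta+2\delta(j-i).$$

The summands are independent, have non-positive means and bounded variances, and have modulus at most $C\eta^{-\zeta}$. For fixed $i$ and $j$, Bernstein's inequality and (22) bound the probability of this inequality by $C\exp(-c\eta^{\zeta-1})$. There are at most $T^2=e^{O(\Lambda^2)}$ pairs, so $P(\tau\le T)\to0$. Now let $\zeta\uparrow1$.

*The upper bound from a chartist jump.* Call a time $t<\tau$ *favorable* if $S_t\le3EH(\epsilon_1)/(1-b)$. At such a time the conditional mean of $u_{t+1}$ is bounded. Suppose that

$$s\epsilon_{t+1}\le-\Lambda-C,\qquad\epsilon_{t+2}\ge0,$$

with $C$ large. Then either $\tau=t+1$, or $D_{t+2}\ge am_*e^{u_{t+1}}-a\ge2y/\eta$. In both cases $\tau\le t+2$.

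These two shocks have probability $\wp=\exp(-(1+o(1))\Lambda^2/(2s^2))$. The number $Z$ of favorable times therefore satisfies

$$\wp\,EZ\le\sum_tP(t<\tau\le t+2)\le2.\tag{23}$$

By the law of large numbers, the bound on $S_t$ holds for at least half of the times $t\le T$, with probability tending to one as $T\to\infty$. Hence

$$P(\tau>T)\le o(1)+\frac4{\wp T},$$

which is the stated upper bound. A downward exit requires a shock below $-c/\eta$. The probability of such a shock before time $e^{O(\Lambda^2)}$ tends to zero, so the exit is upward.

*The upper bound from a fundamentalist jump.* Assume now that $w\le-4\delta$ on all of $[0,y]$, and take $\zeta=1/2$. Let $Z'$ count the times $t<\tau$ with

$$E[x_{t+1}\mid\mathcal F_t]\le X+2\sigma\sqrt\Lambda .$$

At such a time, the shocks $\nu\sigma\epsilon_{t+1}\le-\Lambda-C\sqrt\Lambda$ and $\epsilon_{t+2}\ge0$ force $\tau\le t+2$, through the term $R_{t+1}$ in (4). As in (23),

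$$EZ'\le\exp\frac{(1+o(1))\Lambda^2}{2\nu^2\sigma^2}.$$

Divide the times $t\ge1$ into blocks $[i,i+l)$ of length $l=\lceil3y/(\delta\eta)\rceil$. Call a block *regular* if $|\epsilon_t|\le2\sqrt\Lambda$ and $S_t\le\eta^{-1/2}$ throughout it, and

$$\sum_{t=i}^{i+l-1}q(\epsilon_t)+N_{i+l}-N_i\le2\delta l .$$

Each block is regular with probability $1-o(1)$, uniformly in $i$.

A regular block with $i+l<\tau$ contains a time $t$ with $x_t<X$. Otherwise (19) would give $x_{i+l}-x_i\le C_\delta-3y/\eta$, which is impossible before $\tau$. For this $t$, the time $t-1$ is counted by $Z'$.

By Markov's inequality, at least half of the blocks before $T$ are regular with probability $1-o(1)$. So, for $T/l\to\infty$,

$$P(\tau>T)\le o(1)+\frac{Cl\,EZ'}T .$$

Since $\log l=O(\Lambda)$, the upper bound also holds with $\nu$ in place of $b$. It therefore holds with $\lambda$. ∎

### 4.3 Fat tail phenomenon

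Let $r_t=\log|p_{t+1}/p_t|$ for $t\ge1$. By Theorem 1, the modulus matters only finitely often. For a sample of size $T$, let $r_{(1)}\ge r_{(2)}\ge\cdots$ be the ordered values of $|r_1|,\dots,|r_T|$. The Hill estimate of the tail index is

$$\hat\rho=\Big(\frac1k\sum_{j=1}^k\log\frac{r_{(j)}}{r_{(k+1)}}\Big)^{-1}.$$

Let $f$ be the density of $\pi_1$, and put $g^*=b(a-1-\log a)$.

**Theorem 3.** *(i) As $z\to\infty$,*

$$P(\Delta>z)\sim\frac{s^2f(-\log a)}{\sqrt b\,(\log z)^{3/2}}\exp\Big(-\frac{(\log(\alpha z/a)-g^*)^2}{2s^2}\Big).$$

*(ii) Almost surely, for every $z>0$,*

$$\frac1T\#\{t\le T:T|r_t|>z\}\to E\min\Big(1,\frac{|\Delta|}{vz}\Big).$$

*This limit is asymptotic to $E|\Delta|/(vz)$ as $z\to\infty$.*

*(iii) Almost surely, whenever $k\to\infty$ and $k/T\to0$,*

$$k\,r_{(k)}\to E|\Delta|/v,\qquad\hat\rho\to1 .$$

*For centered and standardized returns, $\hat\rho\to1$ remains true if $k=o(T/\log T)$.*

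*Proof.* (i) We have $g_1(h-\log a)=g^*-d(h)$, where $d(h)=b(e^h-1-h)$. With $\bar\Phi$ the standard normal tail, stationarity gives

$$P(u>g^*+l)=\int f(h-\log a)\,\bar\Phi\Big(\frac{l+d(h)}s\Big)\,dh .$$

Divide by $\bar\Phi(l/s)$ and substitute $h=h'/\sqrt l$. As $l\to\infty$, the ratio of normal tails tends to $e^{-bh'^2/(2s^2)}$. For $l\ge1$ it is bounded by

$$e^{-l\,d(h)/s^2}\le e^{-c\min(h'^2,|h'|)} .$$

Dominated convergence yields

$$P(u>g^*+l)\sim\bar\Phi(l/s)\,f(-\log a)\,s\sqrt{\frac{2\pi}{bl}}\sim\frac{s^2f(-\log a)}{\sqrt b\,l^{3/2}}\,e^{-l^2/(2s^2)}.$$

In $\alpha\Delta=ae^u-a+\sigma\epsilon$, the event $|\epsilon|>\sqrt z$ has negligible probability. Outside it, $\Delta>z$ corresponds to $l=\log(\alpha z/a)-g^*+O(z^{-1/2})$. This error does not affect the asymptotic formula.

(ii) Use Theorem 1(iii) and the equivalence of the law of $u_1$ with $\pi_1$. It suffices to prove the almost sure statements when the price changes are stationary and ergodic with the law of $\Delta$. Then

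$$t|r_t|=(1+o(1))\,|p_{t+1}-p_t|/v .$$

Put $\Theta=|\Delta|/v$, and fix $L>0$. By the ergodic theorem, the measures with mass $1/l$ at the points $(t/l,\,t|r_t|)$, $t\le Ll$, converge weakly as $l\to\infty$. The limit is the product of Lebesgue measure on $[0,L]$ and the law of $\Theta$. Taking $l=T$ and $L=1$ proves (ii).

(iii) The same convergence gives

$$\frac1l\#\{t\le Ll:|r_t|>1/l\}\to E\min(\Theta,L).$$

For later times, the ergodic theorem and summation by parts give

$$\frac1l\#\{t>Ll:|r_t|>1/l\}\le l\sum_{t>Ll}r_t^2\to\frac{E\Theta^2}L .$$

Let $L\to\infty$. Whenever $l\to\infty$ and $l/T\to0$, we find that

$$\#\{t\le T:|r_t|>1/l\}\sim l\,E\Theta .$$

Inverting this relation gives $j\,r_{(j)}\to E\Theta$ whenever $j\to\infty$ and $j/T\to0$. For fixed $j$, the value $r_{(j)}$ has a finite positive limit. Hence

$$\hat\rho^{-1}=\frac1k\sum_{j=1}^k\log\frac{k+1}j+o(1)\to1 .$$

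Finally, the sample mean is $T^{-1}\log|p_{T+1}/p_1|\sim T^{-1}\log T$. Centering moves each $r_{(j)}$ by at most this amount, which is $o(1/k)$ when $k=o(T/\log T)$. Rescaling does not change $\hat\rho$. ∎

The power law thus comes from pooling returns over a rising price level. Price changes have no power tail in the bubble, and (18) bounds them by lognormal-type variables before its onset. The indices between $2$ and $5$ in Kaizoji's Table 1 describe a finite sample with a fixed tail fraction. They are not the limiting tail index of the model.

## 5 Concluding Remarks

We have determined the long-run behavior of the stochastic market (1)–(3). Any positive amount of noise produces a bubble and eliminates the fundamentalists, however weak the non-linearity of demand. The sign of the averaged drift decides whether the bubble starts by steady growth or only after a long wait for a rare jump. Returns along the resulting path have tail index one, below the empirical range of $2$ to $4$.

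Some questions remain open. Theorem 2 is a limit as $\psi\to0$ and gives no numerical waiting time at $\psi=0.001$. It does not cover the borderline case $\min w=0$, and it gives only two-sided bounds when $\nu>1-\mu$ and $w$ is negative on just part of $[0,y]$. Proposition 1 leaves the interval $4<\alpha<5.4$ undecided. Our arguments also rely on noise, so they do not address chaos in the noiseless system.
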